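# The free ω-category of a higher dimensional automaton computes its spaces of directed paths in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The executions of a higher dimensional automaton $K$ and their iterated homotopies can be recorded algebraically, in the free strict ω-category $F(K)$, or topologically. We prove that the two descriptions agree for every precubical set and in every dimension. The ω-category of morphisms between two states has the homotopy type of the space of directed paths between them. The ω-category of morphisms between two parallel $(m-1)$-morphisms has the homotopy type of a space of directed $m$-dimensional membranes. These are integral currents whose tangent planes have nonnegative Plücker coordinates. They live in $|K|$ when $K$ is a progress graph, and in a development of $K$ in general. We deduce the value of the globular homology of $F(K)$ and, for progress graphs, cellular approximation and invariance under subdivision in all dimensions.

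## 1. Introduction

A higher dimensional automaton is a precubical set $K$ whose $k$-cubes stand for $k$ simultaneous actions. Pratt [Pr] proposed to treat its execution paths, the homotopies between them, and so on, as the morphisms of a strict ω-category. Gaucher [G1] built homology theories on the free such object $F(K)$. The topological approach studies instead the space $\vec P(K)_a^b$ of directed paths between two states. In [G3] the two approaches are developed side by side, and it is argued that the strict one must lose homotopical information, since strict ω-groupoids do not model all homotopy types.

Two questions arise. Does $F(K)$ know the homotopy types of the path spaces? And for which geometric objects do its higher morphisms stand?

The closest results known to us are the following. Fajstrup [Fa] treated the connected components of the path spaces. Ziemiański [Zi] identified the path spaces with nerves of categories of cube chains. Campion [Ca] and Chanavat [Ch] proved pasting theorems, and Chanavat's theorem for complexes with acyclic atoms says in particular that $F(K)$ is also the free weak $(\infty,\infty)$-category on $K$. The first question could presumably be answered from [Ch] and [Zi] together; we do not use [Ch]. None of these works describes the higher morphisms by directed geometric objects of dimension at least $2$.

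We answer both questions by the following statement (Theorem 2.1): *for every precubical set $K$, every $m\ge1$ and all parallel $(m-1)$-morphisms $u,v$, the classifying space of $F(K)(u,v)$ is weakly equivalent to the space of directed $m$-dimensional paths from $u$ to $v$.* Strictness therefore costs nothing here, provided that no morphism is made invertible. In dimension $m$, the role of monotonicity is played by total nonnegativity.

Several ideas come from elsewhere. Tilings of a single cube and their flips go back to Manin–Schechtman [MS] and Kapranov–Voevodsky [KV], and posets of tilings are Baues posets [BKS]. Our induction on subcomplexes follows Campion [Ca]. For $m=1$, making a path strict and then tame is the method of [Zi, Ra], and the order on paths that underlies $m=2$ is the continuous weak order of [GS]. Totally positive matrices are used to make planes strictly positive, as in [GKL]. The topology of spaces of currents was first computed by Almgren [Al], without a positivity condition, and our positivity is a calibration condition [HL]. The development is built from a rack space [FRS], ordered in the manner of the Nielsen–Thurston orders on braid groups [SW].

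Section 2 explains the geometry and states the theorem. Section 3 introduces tilings, and Section 4 proves that their poset has the homotopy type of the ω-category of morphisms. Section 5 proves the same for the space of membranes. Section 6 passes to arbitrary precubical sets. Consequences and questions occupy Sections 7 and 8, and Section 9 summarizes the comparison maps.

## 2. The geometric picture and the main theorem

### 2.1 Higher execution paths, informally

A path in $[0,1]^k$ is directed when its projection on each axis is nondecreasing. A $2$-morphism should be a family of directed paths which, seen in each coordinate square, sweeps that square in the prescribed direction. In general, a map $[0,1]^m\to[0,1]^k$ should be called directed when all $m\times m$ minors of its Jacobian matrix are nonnegative. We forget the parametrization, as one does in passing from paths to traces, and keep the oriented image.

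For example, in the hollow $3$-cube the six edge paths between the extreme vertices are linked by six squares, and the space of directed paths is a circle up to homotopy. In the hollow $4$-cube there are eight $2$-morphisms between the two extreme edge paths, namely the rhombus tilings of an octagon. They are linked by eight $3$-cubes. Our theorem says that the space of all directed surfaces with this boundary is again a circle.

### 2.2 The free ω-category and its classifying space

A precubical set is a cubical set without degeneracies. Its chain complex has the differential
$$\partial x=\sum_i(-1)^{i-1}(\partial_i^+x-\partial_i^-x),$$
and is augmented by $C_{-1}=\mathbb Z$. A facet of $x$ is *positive* or *negative* according to its sign in this sum. We write $\bar S$ for the subcomplex generated by a set $S$ of cubes, and $K^{(j)}$ for the $j$-skeleton.

As in [G1], $I^k$ is the free ω-category on the $k$-cube, and $F(K)$ is the colimit of the $I^k$ over the cubes of $K$. Identities count among the $m$-morphisms. For parallel $(m-1)$-morphisms $u,v$, the $q$-morphisms of $F(K)(u,v)$ are the $(m+q)$-morphisms with $(m-1)$-source $u$ and $(m-1)$-target $v$. We write $[u]\in C_{m-1}(K)$ for the sum of the $(m-1)$-cubes occurring in $u$.

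The *classifying space* $B\mathcal C$ of a finite-dimensional ω-category is defined recursively. It is $\mathcal C$ if $\mathcal C$ is a set, and in general it is the diagonal of
$$[q]\mapsto\coprod_{c_0,\dots,c_q}B\mathcal C(c_0,c_1)\times\dots\times B\mathcal C(c_{q-1},c_q).$$
We apply $B$ only to disjoint unions of finite-dimensional ω-categories. It preserves finite limits, and it is naturally weakly equivalent to the Street nerve [AM].

### 2.3 Ranked precubical sets

**Definition 2.1.** A *ranking* of a precubical set $L$ is a real function $\kappa(x,i)$, for $x\in L_k$ and $0\le i\le k$, such that

- (R1) $\kappa(\partial_j^\pm x,i-1)=\kappa(x,i)$ for $j<i$;
- (R2) $\kappa(\partial_j^\pm x,i)=\kappa(x,i)$ for $j>i+1$;
- (R3) $\kappa(\partial_{i+1}^-x,i)<\kappa(x,i)<\kappa(\partial_{i+1}^+x,i)$ for $i<k$.

Let $L^{\rm rev}$ be obtained by reversing the order of the coordinates in each cube. We call $L$ *ranked* if both $L$ and $L^{\rm rev}$ admit rankings.

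Rankings pull back along any precubical map. Every *progress graph*, meaning a finite subcomplex of the cubical grid in $\mathbb R^n$, is ranked. Indeed, write the centre of a cube as a word in $\frac12\mathbb Z$ and cut it after each non-integer letter, obtaining blocks numbered $0,\dots,k$. Let $\kappa(x,i)$ be the position of block $i$ in the lexicographic order of all blocks that occur.

### 2.4 Directed membranes

Let $L$ be finite and ranked. Its cubes are embedded (Proposition 3.1), so its barycentric subdivision realizes $|L|$ as a subcomplex of a simplex in some $\mathbb R^N$. For currents we refer to [Fe]. The mass is denoted by $\mathbf M$. For $I=\{i_1<\dots<i_m\}$ we put $dt_I=dt_{i_1}\wedge\dots\wedge dt_{i_m}$.

**Definition 2.2.** An integral $m$-current $T$ supported in $|L|$ is *directed* if, on each open cube, every $dt_I$ is nonnegative on the orienting $m$-vector of $T$ almost everywhere. For $w\in C_{m-1}(L)$, the space of *membranes* $M_L(w)$ consists of the directed currents with boundary $w$, with the flat topology. For infinite ranked $L$, it is the colimit over the finite subcomplexes.

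No tameness or transversality is required of a membrane. For a progress graph in $\mathbb R^n$, every membrane solves the Plateau problem in $\mathbb R^n$ for the area given by the $\ell^1$-norm of the Plücker coordinates, because $\sum_I dt_I$ calibrates it.

**Theorem 2.1.** *Let $K$ be a precubical set, let $m\ge1$, and let $u,v$ be parallel $(m-1)$-morphisms of $F(K)$. There are weak homotopy equivalences as follows.*

1. *If $K$ is ranked, then $BF(K)(u,v)\simeq M_K([v]-[u])$.*
2. *If $m=1$, then $BF(K)(u,v)\simeq\vec P(K)_u^v$.*
3. *There is a ranked precubical set $E$, independent of $K$, with the following property. Let $\widetilde K=K\times E$ be the degreewise product, which is ranked. If $m\ge2$, then $u$ lifts to $F(\widetilde K)$, and for any lift $\tilde u$,*
$$BF(K)(u,v)\simeq\coprod_{\tilde v}M_{\widetilde K}([\tilde v]-[\tilde u]),$$
*where $\tilde v$ runs over the lifts of $v$ parallel to $\tilde u$.*

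We call $\widetilde K$ the *development* of $K$. Some such device is needed, since currents forget the order of traversal: in a wedge of two directed circles, the paths $ab$ and $ba$ define the same current.

## 3. Tilings in a ranked precubical set

In Sections 3 to 5, $L$ is finite and ranked.

### 3.1 The order on cubes and Steiner's tables

The faces of a $k$-cube are named by words of length $k$ in $\{-,0,+\}$.

**Proposition 3.1.** *Different words name different faces of a cube of $L$. There is a total order on the cubes of $L$ in which each cube is above its negative facets and below its positive facets.*

*Proof.* Suppose that two words first differ at a letter preceded by $i$ zeros. By (R2) and (R3), their values of $\kappa(\cdot,i)$ are ordered like these letters, with $-<0<+$.

Order the cubes lexicographically by the sequences $((-1)^i\kappa(x,i))_i$, padded with zeros, and break ties arbitrarily. The sequences of $x$ and $\partial_j^\alpha x$ first differ at the index $j-1$. The second is the larger exactly when $\alpha(-1)^{j-1}=+$. ∎

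For a cube $x$ of dimension $k\ge m$ and a sign $\alpha$, let $x_m^\alpha$ be the sum of the $m$-faces in which every nonzero letter preceded by exactly $i$ zeros equals $\alpha(-1)^i$. It contains one face for each set of $m$ directions. These chains form Steiner's atom of $x$ [St]. We put
$$w_m(x)=\partial x_m^\pm ,$$
which is $x_{m-1}^+-x_{m-1}^-$ for $m\ge1$ and $1$ for $m=0$. If $k>m$, then $z<x<z'$ for all $z$ in $x_m^-$ and $z'$ in $x_m^+$, since these faces are reached from $x$ through negative, respectively positive, facets.

Let $A\subset L$ be a subcomplex and let $w\in C_{m-1}(L)$. The ω-category $H_A(w)$ has as $q$-morphisms the tables $(c_j^-,c_j^+)_{m\le j\le m+q}$ of nonnegative $j$-chains of $A$ with
$$\partial c_m^\pm=w,\qquad \partial c_{j+1}^\pm=c_j^+-c_j^-,\qquad c_{m+q}^-=c_{m+q}^+ .$$
Its objects are the nonnegative $m$-chains with boundary $w$. We have $H_A(w)(c,c')=H_A(c'-c)$, and composition is addition.

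By Proposition 3.1 the cubes form a strongly loop-free unital basis of $C_*(L)$. For such a basis, Steiner's theorem [St, Proposition 3.7 and Theorem 6.1] says that the ω-category of tables is freely generated by the atoms. Therefore
$$F(L)=H_L(1),\qquad F(L)(u,v)=H_L([v]-[u]).$$

**Definition 3.1.** A chain is *globular* if it is $1\in C_{-1}$, or if it is $c'-c$ for two objects $c,c'$ of $H_L(w)$ with $w$ globular.

The chains $[v]-[u]$ and $w_m(x)$ are globular.

**Proposition 3.2.** *Let $w\in C_{m-1}$ be globular and let $c$ be an object of $H_L(w)$. Let $R$ be a finite multiset of cubes of dimension $>m$ such that $c'=c+\sum_{x\in R}(x_m^+-x_m^-)$ is nonnegative. Then all coefficients of*
$$c+\sum_{x\in R}x_m^+=c'+\sum_{x\in R}x_m^-$$
*are at most $1$.*

*Proof.* We use induction on $m$. First, every object of $H_L(w)$ has coefficients at most $1$. This is clear for $m=0$. For $m\ge1$ it follows from the case $m-1$, with the cubes of the object as $R$.

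Fix an $m$-cube $z$ and put $c''=c+\sum_{x<z}(x_m^+-x_m^-)$. At a cube $z'\le z$, this sum includes all the positive contributions of $R$, so $c''_{z'}\ge c'_{z'}\ge0$. At a cube $z'\ge z$, it includes no negative contribution, so $c''_{z'}\ge0$. Hence $c''$ is an object. Its coefficient at $z$ is that of $c+\sum_R x_m^+$. ∎

### 3.2 The case of one cube

**Proposition 3.3.** *Let $x$ be a cube of dimension $k\ge m$, and put $H=H_{\bar x}(w_m(x))$.*

1. *$BH$ is contractible.*
2. *Every object $c$ admits $1$-morphisms $x_m^-\to c\to x_m^+$.*
3. *Every $m$-face of $x$ occurs in some object.*

*Proof.* We use induction on $k$. If $k=m$, then $H$ is a point. Let $k>m$, and let $y$ be the standard $(k-1)$-cube. Write $[-]a$, $[0]a$, $[+]a$ for the result of prefixing a letter to a chain $a$ of $y$. With $y_{-1}^\pm=0$, we have
$$x_m^\alpha=[\alpha]y_m^\alpha+[0]y_{m-1}^{-\alpha}.$$

The projection $\rho([\pm]a)=a$, $\rho([0]a)=0$ defines an ω-functor $H\to H_{\bar y}(w_m(y))$. It has a section $\iota$, given by $a\mapsto[+]a+[0]y_{m-1}^-$ in degree $m$ and by $a\mapsto[+]a$ in higher degrees. Put $h([-]a)=[0]a$ and $h([0]a)=h([+]a)=0$. Then $\partial h+h\partial=[+]\rho-\mathrm{id}$, and $\partial hc=\iota\rho c-c$ for every object $c$. So $h$ is a nonnegative chain homotopy from the identity to $\iota\rho$.

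By Steiner's adjunction [St], a $q$-simplex of the Street nerve of $H$ is a nonnegative chain map $C_*(\Delta^q)\to C_{m+*}(\bar x)$ sending vertices to objects. A map $\Delta^q\to\Delta^1$ gives the nonnegative Alexander–Whitney map $C_*(\Delta^q)\to C_*(\Delta^1)\otimes C_*(\Delta^q)$. Composing it with $h$ yields a simplicial homotopy from the identity to $\iota\rho$. This proves (1).

By induction there are $1$-morphisms $c\to\iota\rho c\to\iota(y_m^+)=x_m^+$. Exchanging the letters $-$ and $+$ preserves the set of objects and reverses the $1$-morphisms. This proves (2).

A face beginning with $+$ occurs in some $\iota(a)$, and the letter $-$ is symmetric. For a face $[0]z$, choose an object $b$ of $H_{\bar y}(w_{m-1}(y))$ containing $z$, and $1$-morphisms $a:y_{m-1}^-\to b$ and $a':b\to y_{m-1}^+$. Then $[-]a+[0]b+[+]a'$ is an object of $H$. This proves (3). ∎

### 3.3 Tilings

**Definition 3.2.** A *tiling* of a globular chain $w\in C_{m-1}$ is a finite multiset $S$ of cubes of dimension $\ge m$ with $\sum_{x\in S}w_m(x)=w$. The tilings contained in $A$ form the set $\mathrm{Til}_A(w)$, ordered by $S'\le S$ when $S'\subset\bar S$.

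**Proposition 3.4.** *Let $S$ be a tiling of $w$.*

1. *No two members of $S$ have a common $m$-face. In particular $S$ is a set, and $\le$ is a partial order.*
2. *If real reduced $(m-1)$-cycles $\delta_x$ of $\bar x$, for $x\in S$, have sum zero, then they all vanish.*
3. *Addition gives isomorphisms*
$$\prod_{x\in S}H_{\bar x}(w_m(x))\cong H_{\bar S}(w),\qquad\prod_{x\in S}\mathrm{Til}_{\bar x}(w_m(x))\cong\mathrm{Til}_{\bar S}(w).$$
*In particular $BH_{\bar S}(w)$ is contractible.*

*Proof.* Any objects $c_x$ of the $H_{\bar x}(w_m(x))$ add up to an object of $H_L(w)$, which has no repeated cube. So (1) follows from Proposition 3.3(3).

We prove (2) by induction on $m$. For $m=0$, the tiling has one member. Let $m\ge1$, and suppose that an $(m-1)$-cube $z$ is a face of two members $x,x'$. Choose the $c_x$ so that both $c_x$ and $c_{x'}$ contain a cube with facet $z$. By Proposition 3.2 in degree $m-1$, the cube $z$ is a positive facet of at most one cube of the sum of the $c_x$, and a negative facet of at most one. After exchanging $x$ and $x'$ if necessary, it therefore has coefficient $1$ in $w_m(x)$ and $-1$ in $w_m(x')$. So $z$ occurs in $x_{m-1}^+$, and $x<z<x'$.

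Now let $x$ be least with $\delta_x\ne0$. Each cube of $\delta_x$ occurs in some $\delta_{x'}$ with $x'>x$. Hence $\delta_x=\sum\lambda_zz$, with $z$ running over $x_{m-1}^+$. Apply the induction hypothesis to the tiling $x_{m-1}^+$ of $w_{m-1}(x)$ and to the cycles $\lambda_z\partial z$. It gives $\lambda_z=0$ for all $z$, a contradiction.

By (1), a chain of $\bar S$ of degree $\ge m$ splits uniquely into chains of the $\bar x$, and so does a tiling. By (2), the pieces of an object or of a tiling have the boundaries $w_m(x)$. This proves (3). ∎

## 4. The homotopy type of the ω-categories of morphisms

For homotopy colimits of simplicial sets over a poset we use the Bousfield–Kan model. A $q$-simplex is a chain $S_0\le\dots\le S_q$ together with a $q$-simplex of the value at $S_0$. The nerve of a poset is denoted by $N$.

**Theorem 4.1.** *For every globular $w$ and every subcomplex $A\subset L$, the maps*
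$$BH_A(w)\longleftarrow U_A(w):=\operatorname*{hocolim}_{S\in\mathrm{Til}_A(w)}BH_{\bar S}(w)\longrightarrow N\mathrm{Til}_A(w)$$
*are weak equivalences.*

*Proof.* The right map is one by Proposition 3.4(3). For the left map we use downward induction on $m$, where $w\in C_{m-1}$. If $m\ge\dim L$, all three terms are the set of objects.

**Step 1.** Let $\mathcal C_A$ be the $2$-category with the same objects as $H_A(w)$, with hom-posets $\mathrm{Til}_A(c'-c)$, and with union as composition. The two maps out of $U_A(c'-c)$ are weak equivalences by induction, and they are strictly compatible with addition. They therefore give a zigzag of weak equivalences $BH_A(w)\simeq B\mathcal C_A$, natural in $A$. It suffices to show that
$$\Phi(A):=\operatorname*{hocolim}_{S\in\mathrm{Til}_A(w)}B\mathcal C_{\bar S}\longrightarrow\Psi(A):=B\mathcal C_A$$
is a weak equivalence. We do this by induction on $A$.

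**Step 2.** If $A=\bar S$ for a tiling $S$, then $S$ is the greatest element and there is nothing to prove. Assume that this is not the case. Let $\partial\Phi$ and $\partial\Psi$ be the unions of the $\Phi(A')$ and of the $\Psi(A')$ over the proper subcomplexes $A'$. Then $\partial\Phi=\Phi(A)$. Both functors preserve intersections, so the induction hypothesis and the gluing lemma show that $\partial\Phi\to\partial\Psi$ is a weak equivalence. It remains to treat the inclusion $\partial\Psi\subset\Psi(A)$.

**Step 3.** A $q$-simplex of $\Psi(A)$ consists of objects $c_0,\dots,c_q$ and chains $R_i^0\le\dots\le R_i^q$ in $\mathrm{Til}_A(c_i-c_{i-1})$. Its *type* is the pair $(c,R)$, where $c=c_0$ and $R=\bigcup_iR_i^q$. The simplex lies outside $\partial\Psi$ exactly when $c$ and $R$ generate $A$. In that case $R$ is the set of maximal cubes of $A$ of dimension $>m$, by Proposition 3.4(1).

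Fix such a type. Let $P$ be the poset of tilings $\le R$. Let $D$ be the poset of subsets $V\subset R$ for which $c+\sum_{x\in V}(x_m^+-x_m^-)\ge0$. By Proposition 3.4(3), an element of $P$ can be restricted to any subset of $R$. Restricting to the differences $V_i\setminus V_{i-1}$ defines a map
$$NP\times ND\to\Psi(A).$$
The simplices whose first component ends at $R$ and whose second runs from $\emptyset$ to $R$ map bijectively onto the simplices of type $(c,R)$. All other simplices map to $\partial\Psi$.

Thus $\Psi(A)$ is obtained from $\partial\Psi$ by attaching, for each such type, $NP\times ND$ along
$$\big(N(P\setminus\{R\})\times ND\big)\cup\big(NP\times\partial D\big),\qquad\text{where }\ \partial D=N(D\setminus\{\emptyset\})\cup N(D\setminus\{R\}).$$
It suffices to show that $\partial D$ and $ND$ are contractible.

**Step 4.** For $x,x'\in R$, write $x\to x'$ if $x_m^+$ and $(x')_m^-$ have a common cube. This relation is acyclic, since it implies $x<x'$. By Proposition 3.2, $D$ is the lattice of its down-sets.

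If the relation were empty, we would have $c\ge\sum_Rx_m^-$. Then $R$, together with the cubes of $c-\sum_Rx_m^-$, would be a tiling of $w$ generating $A$, which we excluded.

So the set $R_{\min}$ of minimal elements is a nonempty proper subset of $R$. The inequalities $V\supset V\cap R_{\min}\subset R_{\min}$ contract $D\setminus\{\emptyset,R\}$. Hence $\partial D$ is a union of two cones along a contractible subcomplex, and $ND$ is a cone. ∎

## 5. The homotopy type of the spaces of membranes

In this section $m\ge1$ and $w\in C_{m-1}(L)$ is globular. We use three standard facts.

- Lipschitz push-forwards satisfy the homotopy formula [Fe, 4.1.9].
- A flat $m$-chain supported in an $(m-1)$-dimensional polyhedron vanishes [Fe, 4.1.20].
- A flat $j$-chain supported in a $j$-skeleton is a constant multiple of each open $j$-cube on which it has no boundary [Fe, 4.1.31]. This is the constancy theorem.

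### 5.1 The calibration

The forms $\Omega=\sum_Idt_I$ on the cubes agree on common faces. Like any compatible family of polynomial forms on a subcomplex of a simplex, they extend to a smooth form on $\mathbb R^N$. Its differential vanishes on each simplex of $|L|$. So $\int_T\Omega$ is continuous in $T$, and it vanishes when $T$ bounds an integral current in $|L|$.

For directed $T$, the measure $V\mapsto\int_{T\llcorner V}\Omega$ is comparable to the mass measure, with constants depending only on $L$. In particular, mass is locally bounded on $M_L(w)$.

**Proposition 5.1.** *There are $\theta,r_0>0$ such that, for every directed $T$ and every $p\in\operatorname{spt}T$,*
$$\mathbf M(T\llcorner B(p,r))\ge\theta r^m\qquad\text{for }r<\min(r_0,\operatorname{dist}(p,\operatorname{spt}\partial T)).$$
*For every open $O\subset|L|$, the membranes with support in $O$ form an open subset of $M_L(w)$.*

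*Proof.* Put $T_r=T\llcorner B(p,r)$ and $\mu(r)=\mathbf M(T_r)>0$. For almost all $r$, the current $T_r$ is integral and $\mathbf M(\partial T_r)\le\mu'(r)$ [Fe, 4.2.1]. Choose $r_0$ so that the $r_0$-neighbourhood of $|L|$ admits a Lipschitz retraction onto $|L|$.

If $m\ge2$, the isoperimetric inequality [Fe, 4.2.10] gives an integral current $Z$ in the closed ball with $\partial Z=\partial T_r$ and $\mathbf M(Z)\le C\mu'(r)^{m/(m-1)}$. The cycle $T_r-Z$ bounds in the ball. Retracting to $|L|$ and integrating $\Omega$, we get $\mu(r)\le C'\mu'(r)^{m/(m-1)}$. So $(\mu^{1/m})'$ is bounded below. If $m=1$, the same retraction shows that $\partial T_r\ne0$, so $\mu'\ge1$. Integration gives the estimate.

Suppose that $T_n\to T$ in $M_L(w)$, and that points of $\operatorname{spt}T_n$ converge to $p\notin\operatorname{spt}T$. Take a smooth $\chi\ge0$ equal to $1$ near $p$ and vanishing on $\operatorname{spt}T$. Then $\int_{T_n}\chi\Omega$ tends to $0$, but it is bounded below by the estimate. This contradiction proves the last assertion. ∎

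A matrix is *totally nonnegative* if all its minors are nonnegative. Call a piecewise linear map $f:|L|\to|L|$ *positive* if it preserves each closed cube and, in each cube, has a totally nonnegative matrix on each linear piece of full dimension.

By the Cauchy–Binet formula, $f_\#$ then preserves directed currents. By the homotopy formula for the straight-line homotopy, it fixes all cellular chains and preserves $\int_T\Omega$ on $M_L(w)$. So $f_\#$ acts continuously on each $M_A(w)$. Uniformly Lipschitz homotopies through positive maps induce homotopies of these actions.

For $0<r\le\frac12$, let $\phi_r$ be the function equal to $0$ below $\frac12-r$, equal to $1$ above $\frac12+r$, and affine in between. Applied to every coordinate, it defines a positive map, again denoted by $\phi_r$. The map $\phi_{1/2}$ is the identity.

### 5.2 Membranes carried by a tiling

**Proposition 5.2.** *For every tiling $S$ of $w$, the space $M_{\bar S}(w)$ is contractible.*

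*Proof.* Consider first one cube $x$ of dimension $k$. The form $\Omega$ is exact on it, so mass is bounded on $M_{\bar x}(w_m(x))$. Directedness in a cube is a closed condition, so this space is compact [Fe, 4.2.17].

If $k=m$, it is a point by constancy. If $k>m$, write the cube as $[0,1]\times y$ and put $f_s(t)=(\max(t_1,s),t_2,\dots,t_k)$. We have
$$w_m(x)=[+]y_{m-1}^+-[-]y_{m-1}^--[0]w_{m-1}(y),$$
where the last term is absent for $m=1$. It follows that
$$T\longmapsto(f_s)_\#T+[0,s]\times y_{m-1}^-$$
is a homotopy of self-maps of $M_{\bar x}(w_m(x))$. It starts at the identity and ends at a map factoring through $M_{\bar y}(w_m(y))$. Contractibility follows by induction on $k$.

In general, addition is a continuous map $\prod_{x\in S}M_{\bar x}(w_m(x))\to M_{\bar S}(w)$. It is injective by Proposition 3.4(1). For $T\in M_{\bar S}(w)$, let $T_x$ be its restriction to the closed cube $x$, so that $T=\sum T_x$. The flat cycles $\partial T_x-w_m(x)$ are supported in the $(m-1)$-skeleton, hence are real cellular cycles. Their sum is zero, so they vanish by Proposition 3.4(2). Thus addition is bijective, and it is a homeomorphism by compactness. ∎

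### 5.3 Making membranes strict

**Definition 5.1.** A directed current $T$ is *strict* if there is $\delta>0$ such that $\int_{T\llcorner V}dt_I\ge\delta\int_{T\llcorner V}\Omega$ for every Borel subset $V$ of an open cube and every set $I$ of $m$ directions of that cube.

**Proposition 5.3.** *There is a positive map $G$, joined to the identity by a Lipschitz homotopy of positive maps, such that $G_\#T$ is strict for every directed $T$.*

*Proof.* **Step 1.** Since $L$ is finite, we may take the ranking $\kappa$ to be integer valued. Choose an increasing piecewise linear function $\lambda$ on $[0,1]$ with $\lambda(s)=s-\frac12$ on $[\frac14,\frac34]$ and $\lambda(1)=-\lambda(0)>\max\kappa-\min\kappa$.

For a $k$-cube $x$ and $1\le i\le k$, define a function $\psi_{x,i}$ of $t_{i+1},\dots,t_k$ recursively. Put $\psi_{x,k}=\kappa(x,k)$, and for $i<k$ put
$$\psi_{x,i}=\operatorname{median}\big(\psi_{\partial_{i+1}^-x,\,i},\ \ \kappa(x,i)+\lambda(t_{i+1}),\ \ \psi_{\partial_{i+1}^+x,\,i}\big).$$
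The outer terms are evaluated at $t_{i+2},\dots,t_k$.

By induction, $\psi_{x,i}$ takes its values between the least and the greatest of the $\kappa(y,i)$, where $y$ runs over the $i$-faces of $x$ in the first $i$ directions. By (R2) and (R3), the first term of the median is therefore at most $\kappa(x,i)-1$, and the third is at least $\kappa(x,i)+1$. Induction now gives the following properties.

- (a) The function $\psi_{x,i}$ is piecewise linear and nondecreasing in each variable.
- (b) If $t_{i+1}\in[\frac14,\frac34]$, it equals $\kappa(x,i)+t_{i+1}-\frac12$. If $j>i$ and $t_j\in[\frac14,\frac34]$, it does not depend on $t_{j+1},\dots,t_k$.
- (c) On a facet $t_j\in\{0,1\}$ with $j\ne i$, it restricts to the corresponding function of that facet.

In (c), the case $j<i$ uses (R1), the case $j>i+1$ uses (R2), and the case $j=i+1$ uses the choice of $\lambda(0)$ and $\lambda(1)$.

**Step 2.** Take $\varepsilon>0$ with $\varepsilon|\psi_{x,i}|<\frac1{12}$ everywhere, and put
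$$g^+(t)_i=\phi_{1/6}\big(t_i+\varepsilon\psi_{x,i}(t)\big).$$
By (c), these formulas define a map of $|L|$ preserving each closed cube.

On a linear piece, row $i$ of its matrix can be nonzero only if $t_i\in[\frac14,\frac34]$. Let $i_1<i_2<\cdots$ be the nonzero rows. By (a) and (b), row $i_a$ is nonnegative, has diagonal entry $3$, and is supported in the columns from $i_a$ to $i_{a+1}$ (to $k$, for the last row). In any minor, only the diagonal term can then be nonzero. So $g^+$ is positive.

Letting $\varepsilon$ decrease to $0$, and then $\frac16$ increase to $\frac12$, joins $g^+$ to the identity through positive maps. A ranking of $L^{\rm rev}$ gives in the same way a positive map $g^-$ with lower triangular matrices. Put $d=\dim L$ and
$$G=(g^-g^+)^{(d+1)^2}.$$

**Step 3.** Follow a point through the factors of $G$. At each stage, record the open cube containing it and a linear piece of that cube containing it. This divides $|L|$ into finitely many Borel sets. On each of them, $G$ is a composite of affine maps between the successive cubes. Each of these maps has a totally nonnegative matrix, whose square submatrix on the surviving coordinates is triangular with positive diagonal.

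The cube changes at most $d$ times. So there are $d$ consecutive factors $g^-g^+$ during which it does not change. During these, all coordinates lie in $[\frac14,\frac34]$. By (b), the matrix of $g^-g^+$ is then one fixed product of a lower and an upper bidiagonal matrix, with positive entries on both diagonals. This product is nonsingular and totally nonnegative, with positive entries next to the diagonal. By the theorem of Gantmacher and Krein [GK, Chapter II], the $d$-th power of such a matrix of size at most $d$ has all its minors positive.

After these factors, the image of a basis $m$-vector is either zero or has all its coordinates positive. The later factors preserve this alternative, because their principal minors on the surviving coordinates are positive. So each column of the $m$-th exterior power of the total matrix is zero or strictly positive. There are finitely many such matrices, and this provides $\delta$. ∎

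### 5.4 The tiling dual to a strict membrane

Let $p$ lie in an open cube. Let $\operatorname{rd}(p)$ be the face obtained by rounding its coordinates below $\frac12$ to $0$, rounding those above $\frac12$ to $1$, and leaving free those equal to $\frac12$. A *crossing* of $T$ is a point $p\in\operatorname{spt}T$ with $\dim\operatorname{rd}(p)\ge m$. A crossing does not lie in the support of $w$.

**Proposition 5.4.** *A strict $T\in M_L(w)$ has finitely many crossings $p$, and the cubes $\operatorname{rd}(p)$ form a tiling $S(T)$ of $w$.*

*Proof.* **Step 1.** For all $r$ we have
$$\int_T\Omega=\int_{(\phi_r)_\#T}\Omega=(2r)^{-m}\sum_x\sum_I\int_{T\llcorner V(x,I,r)}dt_I .$$
Here $V(x,I,r)$ is the part of the open cube $x$ where $|t_i-\frac12|<r$ for all $i\in I$.

Take finitely many crossings. For small $r$, the balls of radius $cr$ around them are disjoint and are covered by the sets $V(x,I,r)$, where $c>0$ depends only on $L$. By strictness and Proposition 5.1, each ball contributes at least a fixed positive amount to the right side. So the number of crossings is bounded.

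**Step 2.** Around each crossing $p$ choose a small ball $B_p$ such that $T\llcorner B_p$ is integral and the closed balls are disjoint and miss $\operatorname{spt}w$. Put $y=\operatorname{rd}(p)$. On $B_p\cap|L|$ the coordinates of $y$ are defined, and all other coordinates stay away from $\frac12$. Projecting on the coordinates of $y$ sends $T\llcorner B_p$ to a directed current $Z$ in the interior of $y$.

Apart from the centre of $y$, every point of $\operatorname{spt}Z$ has fewer than $m$ coordinates equal to $\frac12$. The centre does not lie in $\operatorname{spt}\partial Z$. So for small $r$,
$$\beta_p=\partial(\phi_r)_\#Z$$
is supported in the $(m-1)$-skeleton, and it is a cellular cycle of $\bar y$. By the homotopy formula, it does not change when $r$ is decreased or $Z$ is slightly translated.

For small $r$, the map $\phi_r$ sends the part of $\operatorname{spt}T$ outside the balls into $|L^{(m-1)}|$. Hence $w=\sum_p\beta_p$. We show that $\beta_p=n_pw_m(y)$ with $n_p\ge1$.

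**Step 3.** Let $z$ be an $(m-1)$-face of $y$. Let $j$ be a position where its word has a nonzero letter $\alpha$, preceded by $i$ zeros. Translate $Z$ by a small amount $s$ in direction $j$, towards the side $-\alpha$. Take $r$ much smaller than $s$, and let $Y$ be the image of the translate under $\phi_r$.

By compactness, a point of $\operatorname{spt}Z$ with $m$ coordinates other than $t_j$ within $r$ of $\frac12$ is within $s/2$ of the centre. It is therefore sent into the facet on the side $-\alpha$. Away from that facet, $Y$ is thus supported where at most $m-1$ coordinates other than $t_j$ lie in $(0,1)$.

Near the interior of $z$, this set is the $m$-face $\hat z$ obtained by freeing the coordinate $j$. By constancy and directedness, $Y$ is there a nonnegative multiple of $\hat z$. So the coefficient of $z$ in $\beta_p=\partial Y$ is zero or has the sign $\alpha(-1)^i$.

This holds for every such $j$. Therefore a face with positive coefficient in $\beta_p$ belongs to $y_{m-1}^+$, and a face with negative coefficient belongs to $y_{m-1}^-$.

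**Step 4.** For a set $I$ of $m$ directions, the projection of $(\phi_r)_\#Z$ to $[0,1]^I$ is $n_I$ times that cube, by constancy. The integer $n_I$ is positive, because $T$ is strict and $p\in\operatorname{spt}T$.

Let $J$ be a set of $m-1$ directions, and let $z_J^\pm$ be the face of $y_{m-1}^\pm$ in these directions. For $j\notin J$, the faces $z_J^+$ and $z_J^-$ project to a positive and a negative facet of $[0,1]^{J\cup\{j\}}$. By Step 3, no other face of $\beta_p$ contributes to these facets. So the coefficient of $z_J^\pm$ in $\beta_p$ is $\pm n_{J\cup\{j\}}$, for every $j\notin J$.

All the $n_I$ are therefore equal to one integer $n_p\ge1$, and $\beta_p=n_pw_m(y)$. The cubes $\operatorname{rd}(p)$, with multiplicities $n_p$, form a tiling of $w$. By Proposition 3.4(1), the multiplicities are $1$. ∎

### 5.5 The comparison

**Theorem 5.5.** *For every subcomplex $A\subset L$, the maps*
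$$N\mathrm{Til}_A(w)\longleftarrow X_A(w):=\operatorname*{hocolim}_{S\in\mathrm{Til}_A(w)}M_{\bar S}(w)\longrightarrow M_A(w)$$
*are weak equivalences.*

*Proof.* The left map is one by Proposition 5.2.

For a tiling $S$, let $W_S^r$ be the interior of $\phi_r^{-1}|\bar S\cup L^{(m-1)}|$. These open sets increase as $r$ decreases. Their union consists of the points $p$ with $\operatorname{rd}(p)\in\bar S\cup L^{(m-1)}$. Put
$$O_S^r=\{T\in M_A(w):\operatorname{spt}G_\#T\subset W_S^r\},\qquad O_S=\bigcup_rO_S^r .$$
These sets are open by Proposition 5.1. By Propositions 5.3 and 5.4, $T\in O_S$ if and only if $S(G_\#T)\le S$.

So for each $T$, the poset of those $S$ with $T\in O_S$ has a least element. For a diagram of open subsets in which all these posets are contractible, the homotopy colimit is weakly equivalent to the whole space [Lu, Theorem A.3.1]. Hence
$$Y:=\operatorname*{hocolim}_SO_S\longrightarrow M_A(w)$$
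is a weak equivalence.

Since $G$ preserves subcomplexes, $M_{\bar S}(w)\subset O_S$. The resulting map $X_A(w)\to Y$ commutes with the projections to $N\mathrm{Til}_A(w)$. It is therefore injective on $\pi_0$ and on all homotopy groups.

For surjectivity, take a map $f$ from a sphere or a point to $Y$. Its image lies in $\operatorname{hocolim}_SO_S^r$ for some $r$. The map $(\phi_rG)_\#$ sends $O_S^r$ into $M_{\bar S}(w)$, naturally in $S$. Applying it to $f$ gives a map $f'$ to $X_A(w)$. The images of $f$ and $f'$ in $M_A(w)$ are homotopic, because $\phi_rG$ is joined to the identity through positive maps.

This homotopy fixes the objects of $H_A(w)$, which are cellular chains. Every component of $X_A(w)$ contains an object, since each tiling $S$ lies above $\sum_{x\in S}x_m^-$. So we may use objects as base points, and $X_A(w)\to M_A(w)$ is surjective on $\pi_0$ and on all homotopy groups. ∎

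Theorems 4.1 and 5.5 prove Theorem 2.1(1) for finite $K$. All the maps are natural in the subcomplex. A compact subset of $M_K(w)$ lies in a finite stage, by the usual argument for CW complexes. So both theorems, and Theorem 2.1(1), pass to infinite ranked complexes.

## 6. Arbitrary precubical sets

### 6.1 A ranked precubical set with unique fillers

**Definition 6.1.** A precubical set $E$ is *braided* if, for every $k\ge1$ and every monotone edge path across the standard $k$-cube, restriction to this path is a bijection from $E_k$ to the set of edge paths of length $k$ in $E$.

**Proposition 6.1.** *There is a ranked braided precubical set $E$ having edge paths of every length.*

*Proof.* Let $PSL_2(\mathbb R)$ act on the circle $\mathbb R\cup\{\infty\}$, and put $\tau(s)=s-1$. Consider tuples $x=(h_1,\dots,h_k;z)$, with $h_i\in PSL_2(\mathbb R)$ and $z$ on the circle. Put $g_i=h_i\tau h_i^{-1}$ and $p_i=h_i(\infty)$, so that $g_i$ fixes $p_i$. Let $\partial_i^-$ delete $h_i$, and put
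$$\partial_i^+x=(h_1,\dots,h_{i-1},g_ih_{i+1},\dots,g_ih_k;g_iz).$$
These maps satisfy the precubical identities.

An edge of $x$ in direction $i$ carries the element $g_1^{e_1}\cdots g_{i-1}^{e_{i-1}}h_i$, where the $e_j\in\{0,1\}$ give its position. So $h_1,h_2,\dots$ can be recovered successively and uniquely from arbitrary elements along a monotone edge path. This precubical set is therefore braided.

Call an edge $(h;z)$, with associated $g$ and $p$, *admissible* if $z<p<gz$ are real. Any reals $z<p<z'$ arise in this way: let $h$ send $(-1,0,\infty)$ to $(z',z,p)$. The map $g$ preserves the orientation of the circle and fixes $p$. So for an admissible edge,

- $g$ maps $(-\infty,z]$ increasingly into $(p,gz]$;
- $g^{-1}$ maps $[gz,\infty)$ increasingly into $[z,p)$.

The two edge paths across a square $(h_1,h_2;z)$ are admissible, respectively, when
$$z<p_2<g_2z<p_1<g_1g_2z,\qquad\text{and when}\qquad z<p_1<g_1z<g_1p_2<g_1g_2z .$$
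The two properties above show that these conditions are equivalent. Any two monotone edge paths across a cube differ by exchanges across squares. So if one of them is admissible, all edges of the cube are. The cubes with real vertices and admissible edges thus form a braided subcomplex $E'$ with edge paths of every length.

For $x\in E'_k$ put $h_0=1$, $p_0=\infty$, $p_{k+1}=z$, and
$$\kappa(x,i)=h_i^{-1}(p_{i+1}).$$
Conditions (R1) and (R2) are immediate. The inequalities for squares and edges give $p_{j+1}<p_j<g_jp_{j+1}$ for $1\le j\le k$. Applying them to $x$ and to $\partial_{i+1}^+x$, we obtain
$$p_{i+2}<p_{i+1}<g_{i+1}p_{i+2}<p_i .$$
The map $h_i^{-1}$ is increasing on $(-\infty,p_i)$, and applying it gives (R3). So $E'$ has a ranking, and $E=E'\times(E')^{\rm rev}$ has all the required properties. ∎

### 6.2 Lifting morphisms

A *cube chain* in $K$ is a map $c:\square^{n_1}\vee\dots\vee\square^{n_l}\to K$, with $l\ge0$ and $n_i\ge1$, where each cube begins at the final vertex of the preceding one. Cube chains form a category $\mathrm{Ch}(K)$. Its morphisms are the maps of wedges over $K$ that preserve the two ends.

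Let $Q(c)$ be the ω-category of morphisms between the two ends in the free ω-category on the wedge. By Proposition 3.4(3), it is the product of the corresponding ω-categories for the $I^{n_i}$, and $BQ(c)$ is contractible. Put $\mathbb P(K)=\coprod_{a,b}F(K)(a,b)$. The next statement is a strict analogue of the necklace formula of [DS].

**Proposition 6.2.** $\mathbb P(K)=\operatorname{colim}_{\mathrm{Ch}(K)}Q$.

*Proof.* Products of ω-categories commute with colimits in each variable. So concatenation makes the colimits of $Q$ over the categories $\mathrm{Ch}(K)_a^b$ of chains from $a$ to $b$ into the hom-objects of an ω-category $F'(K)$. There is a natural map $F'(K)\to F(K)$.

For a standard cube this map is an isomorphism. Indeed, if $\mathrm{Ch}(\square^k)_a^b$ is nonempty, the face between $a$ and $b$ is its terminal object, and every morphism from $a$ to $b$ is a composite of faces of that face.

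The colimit defining $F(K)$ therefore gives a section $F(K)\to F'(K)$. The composite $F'(K)\to F(K)\to F'(K)$ is the identity on $Q(c)$ when $c$ is a single cube, and it respects concatenation. So it is the identity. ∎

In particular, the part of $\mathbb P(K)$ of any given length is finite-dimensional. Let $\mathcal G$ be the groupoid of sets of bounded cardinality and their bijections, and let $\mathcal G_*$ be its pointed version.

**Proposition 6.3.** *Put $\widetilde K=K\times E$. The map $\mathbb P(\widetilde K)\to\mathbb P(K)$ is surjective, and it is a pullback of $\mathcal G_*\to\mathcal G$. In particular, a morphism of $F(K)$ has exactly one lift for each lift of its $1$-source.*

*Proof.* Let $\mathcal L(c)$ be the set of lifts of a chain $c$ to $\widetilde K$. Since $E$ is braided, restriction to any edge path across the wedge identifies $\mathcal L(c)$ with the nonempty set of edge paths of that length in $E$. So every morphism of $\mathrm{Ch}(K)$ induces a bijection on $\mathcal L$.

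Define $Q(c)\to\mathcal G$ as follows. An edge path $\gamma$ goes to its set of lifts $\mathcal L(\gamma)$. A $1$-morphism $\gamma\to\gamma'$ goes to the bijection $\mathcal L(\gamma)\cong\mathcal L(c)\cong\mathcal L(\gamma')$. Higher morphisms go to identities. By Proposition 6.2, these maps assemble into a map $\mathbb P(K)\to\mathcal G$.

Pullback of $\mathcal G_*\to\mathcal G$ preserves colimits of ω-categories over $\mathcal G$, because it has a right adjoint. This adjoint sends $\mathcal Y$ to the ω-category whose objects are the families $(y_\ell)_{\ell\in P}$ of objects of $\mathcal Y$, for $P\in\mathcal G$, and whose hom-objects are
$$\coprod_{\sigma:P\cong P'}\ \prod_{\ell\in P}\mathcal Y(y_\ell,y'_{\sigma\ell}).$$
The pullback to $\mathbb P(K)$ is therefore
$$\operatorname*{colim}_{c\in\mathrm{Ch}(K)}Q(c)\times\mathcal L(c)=\operatorname*{colim}_{\mathrm{Ch}(\widetilde K)}Q=\mathbb P(\widetilde K).\qquad∎$$

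### 6.3 End of the proof of Theorem 2.1

For $m\ge2$, Proposition 6.3 gives a lift $\tilde u$ and an isomorphism
$$F(K)(u,v)\cong\coprod_{\tilde v}F(\widetilde K)(\tilde u,\tilde v).$$
Since $\widetilde K$ is ranked, part (3) follows from part (1).

For $m=1$, consider the square
$$\begin{array}{ccc}\operatorname{hocolim}_{\mathrm{Ch}(\widetilde K)}BQ&\longrightarrow&B\mathbb P(\widetilde K)\\ \downarrow&&\downarrow\\ \operatorname{hocolim}_{\mathrm{Ch}(K)}BQ&\longrightarrow&B\mathbb P(K).\end{array}$$
By Proposition 6.3 and its proof, it is cartesian and its vertical maps are surjective coverings.

In a ranked complex, the initial vertex of a cube of positive dimension is below its final vertex. So a tiling of $b-a$ is a cube chain from $a$ to $b$, and Proposition 3.4(3) identifies $\mathrm{Ch}(\widetilde K)_a^b$ with $\mathrm{Til}_{\widetilde K}(b-a)$. The top map is then a weak equivalence by Theorem 4.1. The bottom map has the same homotopy fibres, so it is one too.

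As each $BQ(c)$ is contractible, we obtain $BF(K)(a,b)\simeq N\mathrm{Ch}(K)_a^b$. Ziemiański's theorem states that, for every precubical set, $N\mathrm{Ch}(K)_a^b$ is naturally weakly equivalent to $\vec P(K)_a^b$ with the compact-open topology ([Zi]; see also [PZ, Theorem 2.5]). This proves part (2). ∎

## 7. Consequences

The globular homology of [G1] was redefined in [G2, Definition 5.2]. For $n\ge1$, the group $H_{n+1}^{gl}$ is the $n$-th homology of the Street nerve of the ω-category of nonconstant paths. The constant paths form isolated points on both sides of Theorem 2.1(2), so we obtain the following.

**Corollary 7.1.** *For every precubical set $K$ and every $n\ge1$,*
$$H_{n+1}^{gl}(F(K))\cong\bigoplus_{a,b\in K_0}H_n(\vec P(K)_a^b).$$

Taking components in Theorem 2.1(1) extends the cellular approximation theorem of [Fa] to all dimensions. It also gives a geometric meaning to the homotopy relation on morphisms introduced in [G1].

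**Corollary 7.2.** *Let $K$ be ranked. Every membrane with boundary $[v]-[u]$ can be deformed, through membranes, to an $m$-morphism from $u$ to $v$. Two such morphisms can be deformed into each other if and only if they are joined by a zigzag of $(m+1)$-morphisms.*

The last consequence is a purely algebraic statement.

**Corollary 7.3.** *Let $L$ be a progress graph, and let $L'$ be obtained by refining the grid. Subdivision of chains defines an ω-functor $F(L)\to F(L')$. For all $m\ge1$ and all parallel $(m-1)$-morphisms $u,v$, with images $u',v'$, it induces a weak equivalence $BF(L)(u,v)\to BF(L')(u',v')$.*

*Proof.* Write $A'$ for the subdivision of a subcomplex $A$, and put $w=[v]-[u]$. Directedness does not depend on the grid, so $M_{A'}(w')=M_A(w)$. Theorems 4.1 and 5.5 for $L'$ therefore give $BH_{A'}(w')\simeq M_A(w)$, naturally in $A$.

By Proposition 5.2 and Theorem 5.5 for $L$, the spaces $BH_{(\bar S)'}(w')$ for $S\in\mathrm{Til}_L(w)$ are contractible, and their homotopy colimit is $BH_{L'}(w')$. Subdivision maps the contractible spaces $BH_{\bar S}(w)$ to them, naturally in $S$. The result now follows from Theorem 4.1. ∎

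## 8. Questions and perspectives

### 8.1 In mathematics

We have not treated cubical sets with degenerate faces, which are allowed in [G1]. It would be interesting to characterize those for which Theorem 2.1(2) remains true.

Our membranes are unparametrized. We expect the same homotopy types for spaces of parametrized globes whose derivatives define totally nonnegative flags, but we have not proved this. We also expect a version for Street's orientals, with subdivisions of cyclic polytopes in place of tilings.

### 8.2 In computer science

By Theorem 2.1(2), every homotopy invariant of the spaces of executions can be read from the strict algebra of $F(K)$, for automata with arbitrary loops and identifications. For a progress graph, the finite posets $\mathrm{Til}_L(w)$ make the homology of all the higher spaces computable, and Corollary 7.3 shows that it is unaffected by splitting an action into consecutive steps.

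For $m\ge2$, the definition of a membrane uses the order of the processes. These spaces therefore seem suited to systems with priorities. Which properties of such systems they detect remains to be understood.

## 9. The comparison maps at a glance

For a ranked $L$ and $w=[v]-[u]$, each arrow below is a weak equivalence, and $S$ runs over the tilings of $w$:
$$BF(L)(u,v)\ \longleftarrow\ \operatorname*{hocolim}_SBH_{\bar S}(w)\ \longrightarrow\ N\mathrm{Til}_L(w)\ \longleftarrow\ \operatorname*{hocolim}_SM_{\bar S}(w)\ \longrightarrow\ M_L(w).$$
An arbitrary precubical set $K$ is reduced to this case by the covering $\mathbb P(K\times E)\to\mathbb P(K)$.

## References

[Al] F. Almgren, The homotopy groups of the integral cycle groups, *Topology* 1 (1962).

[AM] D. Ara, G. Maltsiniotis, Comparaison des nerfs $n$-catégoriques, *Algebr. Geom. Topol.* 22 (2022); arXiv:2010.00266.

[BKS] L. Billera, M. Kapranov, B. Sturmfels, Cellular strings on polytopes, *Proc. Amer. Math. Soc.* 122 (1994).

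[Ca] T. Campion, An $(\infty,n)$-categorical pasting theorem, arXiv:2311.00200.

[Ch] C. Chanavat, A strengthened $(\infty,n)$-categorical pasting theorem, arXiv:2603.22242.

[DS] D. Dugger, D. Spivak, Rigidification of quasi-categories, *Algebr. Geom. Topol.* 11 (2011).

[Fa] L. Fajstrup, Dipaths and dihomotopies in a cubical complex, *Adv. in Appl. Math.* 35 (2005).

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FRS] R. Fenn, C. Rourke, B. Sanderson, Trunks and classifying spaces, *Appl. Categ. Structures* 3 (1995).

[G1] P. Gaucher, Homotopy invariants of higher dimensional categories and concurrency in computer science, arXiv:math/9902151.

[G2] P. Gaucher, About the globular homology of higher dimensional automata, arXiv:math/0002216.

[G3] P. Gaucher, Investigating the algebraic structure of dihomotopy types, arXiv:math/0105049.

[GK] F. Gantmacher, M. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, AMS Chelsea, 2002.

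[GKL] P. Galashin, S. Karp, T. Lam, The totally nonnegative Grassmannian is a ball, *Adv. Math.* 397 (2022).

[GS] M. J. Gouveia, L. Santocanale, The continuous weak order, *J. Pure Appl. Algebra* 225 (2021).

[HL] R. Harvey, H. B. Lawson, Calibrated geometries, *Acta Math.* 148 (1982).

[KV] M. Kapranov, V. Voevodsky, Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders, *Cahiers Topologie Géom. Différentielle Catég.* 32 (1991).

[Lu] J. Lurie, *Higher Algebra*, 2017.

[MS] Yu. Manin, V. Schechtman, Arrangements of hyperplanes, higher braid groups and higher Bruhat orders, *Adv. Stud. Pure Math.* 17 (1989).

[Pr] V. Pratt, Modeling concurrency with geometry, *Proc. 18th POPL*, 1991.

[PZ] J. Paliga, K. Ziemiański, Configuration spaces and directed paths on the final precubical set, arXiv:2103.05336.

[Ra] M. Raussen, Strictifying and taming directed paths in higher dimensional automata, arXiv:2006.05797.

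[St] R. Steiner, Omega-categories and chain complexes, *Homology Homotopy Appl.* 6 (2004).

[SW] H. Short, B. Wiest, Orderings of mapping class groups after Thurston, *Enseign. Math.* 46 (2000).

[Zi] K. Ziemiański, Spaces of directed paths on pre-cubical sets II, arXiv:1901.05206.
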